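\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Kon}{\operatorname{Kon}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}
\title{Bielliptic pencils and the Konno invariant of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\head{1.1.}
Any complex projective surface $X$ is swept out by linear pencils of curves. The least geometric genus of the general member of an irreducible pencil is a birational invariant, called the \textit{Konno invariant} and denoted here by $\Kon(X)$. It vanishes exactly for rational surfaces, and it is one of the simplest measures of irrationality. It has been studied in the following cases.\medskip

The case of \textbf{surfaces in $\mathbb{P}^3$}. K. Konno, who introduced the invariant, computed it for smooth surfaces in $\mathbb{P}^3$: the pencils of minimal genus are given by projection from a line (\cite{Ko}).\medskip

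The \textbf{K3 case}. L. Ein and R. Lazarsfeld proved that, for a K3 surface whose Picard group is generated by a class of square $2d$, the invariant lies between two constant multiples of $\sqrt d$ (\cite{E-L}, Theorem B; see also C. Ciliberto's note \cite{Ci}).\medskip

The \textbf{abelian case}. The same two papers treat the general $(1,d)$-polarized abelian surface, and again find the order of magnitude $\sqrt d$, up to a multiplicative constant.\medskip

The gap between the lower and upper bounds has a simple origin. A pencil of genus $g$ in a class of square $2d$, on a K3 or abelian surface, has base multiplicities $\gamma_i$ satisfying $\sum\gamma_i^2=2d$ and $\sum\gamma_i=2g-2$. Hence $g>\sqrt{d/2}$, and this is nearly an equality only if one multiplicity is close to $\sqrt{2d}$ and the others have a small sum. On the other hand, a point of multiplicity $\mu$ costs $\frac12\mu(\mu+1)$ linear conditions, so that counting constants only produces pencils with about $\mu$ or more further intersections. If these are simple base points, the genus is already about twice the lower bound.

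We close this gap in the abelian case. The lower bound $\sqrt{d/2}$ turns out to be asymptotically exact for \textit{every} abelian surface, $d$ being the least degree of a polarization. For Picard number one we also find the second term of the expansion, which oscillates, and the exact value along infinitely many degrees. We do not obtain an exact formula valid for all $d$, and our methods do not apply to the K3 case.

We will work with curves invariant under $[-1]$, for which a multiple point at a half-period is cheaper. This count is well known. Th. Bauer and T. Szemberg used it to compute Seshadri constants (\cite{B-S}, \cite{Ba}), and N. Chen combined it with Lagrange's four-square theorem to bound the degree of irrationality (\cite{Ch}); see also \cite{H-M-M} for curves with a point of high multiplicity. We record an invariant curve by its multiplicities at the fixed points of the involution, and read its genus and that of its quotient from their sum and the sum of their squares. This technique, and the corresponding notation, are those of \cite{T-V} and \cite{Tr} for a ruled surface over an elliptic curve. The first of our pencils, for $d=2$, is W. Barth's pencil of genus $3$ (\cite{Bar}).

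The involution will also give lower bounds. It forbids some multiplicities allowed by the two equations above, and this changes the second term of the expansion, for instance when $2d$ is a square.

\head{1.2.}
The contents and main results are the following. Throughout, $A$ is a complex abelian surface and $2d$ is the least self-intersection of an ample class on $A$. We assume $d\geq2$ and put
\[
m:=\big\lfloor\sqrt{2d-3}\,\big\rfloor,\qquad r:=2d-m^2,\qquad\text{so that}\quad 3\leq r\leq 2m+3 .
\]

\begin{enumerate}
\item In section \textbf{2} we attach to any pencil its \textit{type}, the list of its base multiplicities, and recall how it determines the genus.\medskip

\item In section \textbf{3} we study symmetric curves. A curve whose multiplicity at the origin is large enough is necessarily symmetric (\textbf{3.5.}). Hence, a pencil in the minimal class with such a base point has at least four base points of odd multiplicity (\textbf{3.6.}).\medskip

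\item Section \textbf{4} gathers what we need about sums of squares. We let $\sigma(N)$ denote the least value of $\sum\gamma_i$ over all representations $N=\sum\gamma_i^2$ by positive integers, and $\sigma^*(N)$ the least value over those having at least three odd terms.\medskip

\item In section \textbf{5} we deduce lower bounds for the genus of an arbitrary pencil.\medskip

\item In section \textbf{6} we construct pencils of bielliptic curves of prescribed type (\textbf{6.2.}). It follows that any abelian surface satisfies (\textbf{6.3.})
\[
0\;\leq\;\Kon(A)-1-\sqrt{d/2}\;\leq\;3\,d^{1/4},
\]
and that, if its Picard number is one (\textbf{6.4.}),
\[
\Kon(A)=\tfrac12\big(m+\sqrt r\,\big)+O(d^{1/8}).
\]

\item Still for Picard number one, we prove that $\Kon(A)=1+\frac12\sigma(2d)+O(d^{1/256})$ for almost all $d$ (\textbf{6.6.}). Finally, we obtain the equality $\Kon(A)=1+\frac12\big(m+\sigma^*(r)\big)$ for infinite families of degrees (\textbf{6.7.} \& \textbf{6.8.}).
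\end{enumerate}

\section{Abelian surfaces and the type of a pencil}

\head{2.1.}
We fix an ample class $L$ on $A$ with $L^2=2d$ minimal. It is primitive, hence a polarization of type $(1,d)$. The symbol $\equiv$ between divisors denotes numerical equivalence.

We will freely use the following facts (cf. \cite{B-L}, Chapters 3 and 4). Any effective divisor $D\neq0$ of $A$ is nef, and it is ample if $D^2>0$. If $D^2=0$, it is a sum of translates of one elliptic curve, and a single such translate does not move in a linear system.

By a \textit{vector} we mean a finite non-increasing sequence $\gamma=(\gamma_i)$ of positive integers, completed with zeros when convenient. We let $\ell(\gamma)$ denote the number of its non-zero entries, $\omega(\gamma)$ the number of its odd entries, and we put
\[
\gamma^{(1)}:=\sum_i\gamma_i\,,\qquad\gamma^{(2)}:=\sum_i\gamma_i^2 .
\]
Then $\omega(\gamma)\equiv\gamma^{(2)}\pmod 4$, and $\sqrt{\gamma^{(2)}}\leq\gamma^{(1)}\leq\sqrt{\ell(\gamma)\,\gamma^{(2)}}$.

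\head{Definition 2.2.}
\textit{A pencil on $A$ will mean a one-dimensional linear system whose general member $C$ is reduced and irreducible. Its class is the numerical class of $C$, and its genus is the geometric genus of $C$. Its type is the vector of multiplicities of $C$ at the base points, infinitely near ones included. The least genus of a pencil on $A$ is $\Kon(A)$.}\medskip

Multiplicities do not increase under blowing up. Hence, the largest entry $\gamma_1$ of the type is the multiplicity of $C$ at an actual point of $A$.

\head{Proposition 2.3.} (cf. \cite{E-L}, \cite{Ci})
\textit{The general member $C$ of a pencil of genus $g$ and type $\gamma$ is ample, and}
\[
\gamma^{(2)}=C^2,\qquad\gamma^{(1)}=2g-2 .
\]
\textit{In particular, $2g-2\geq\sqrt{2d}$.}

\head{Proof.}
The curve $C$ is irreducible and moves in a linear system, so $C^2>0$ and $C$ is ample. Blow up all base points, and let $E_i$ be the total transforms of the exceptional curves. The strict transform of $C$ has class $C-\sum\gamma_iE_i$ and is a smooth fiber of a morphism onto $\mathbb{P}^1$. Its self-intersection is zero, which gives the first equality. The canonical class being $\sum E_i$, adjunction gives the second one. Finally $\gamma^{(1)}\geq\sqrt{C^2}\geq\sqrt{2d}$. $\blacksquare$

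\head{Lemma 2.4.}
\textit{A linear system of positive dimension and class $L$ has no fixed component.}

\head{Proof.}
Assume $L\equiv P+Z$, where $Z\neq0$ is the fixed part and $P$ the moving part. If $P\cdot Z=0$, then $P^2=P\cdot L$ and $Z^2=Z\cdot L$ are both positive, against the Hodge index theorem. Hence $P\cdot Z>0$, and $P^2<L^2$. By minimality of $L^2$, the divisor $P$ is not ample. So $P\equiv kG$ for an elliptic curve $G$, with $k\geq2$ because $P$ moves. But then
\[
0<(G+Z)^2=2\,G\cdot Z+Z^2<2k\,G\cdot Z+Z^2=L^2,
\]
and the ample divisor $G+Z$ contradicts the minimality of $L^2$. $\blacksquare$

\section{The involution and its symmetric curves}

\head{3.1.}
Write $A=V/\Lambda$, and let $H$ be the hermitian form of $L$. There are integral coordinates $(a_1,b_1,a_2,b_2)$ on $\Lambda$ such that
\[
\operatorname{Im}H(\lambda,\lambda')=a_1b_1'-b_1a_1'+d\,(a_2b_2'-b_2a_2').
\]
By the Appell--Humbert theorem (\cite{B-L}, 2.2), the line bundles of class $L$ are the $L(H,\chi)$, where $\chi$ maps $\Lambda$ to the unit circle and satisfies $\chi(\lambda+\lambda')=\chi(\lambda)\chi(\lambda')(-1)^{\operatorname{Im}H(\lambda,\lambda')}$. Their higher cohomology vanishes. The sections of $L(H,\chi)$ form a $d$-dimensional space, that of the entire functions $\theta$ on $V$ such that
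\[
\theta(v+\lambda)=\chi(\lambda)\exp\Big(\pi H(v,\lambda)+\frac{\pi}{2}H(\lambda,\lambda)\Big)\,\theta(v),\qquad\lambda\in\Lambda .
\]
The bundle $L(H,\chi)$ is isomorphic to its inverse image by $[-1]$ if and only if $\chi$ takes its values in $\{\pm1\}$. The latter $\chi$ are the functions $(-1)^{a_1b_1+da_2b_2+l}$, where $l$ is any linear form modulo $2$. They only depend on $\lambda$ modulo $2\Lambda$, that is, on the \textit{half-period} $\lambda/2\in A$.

\head{Definition 3.2.}
\textit{A parity datum is a pair $(\chi,\varepsilon)$, where $\chi$ is as above with values in $\{\pm1\}$, and $\varepsilon=\pm1$. We let $W_{\chi,\varepsilon}$ denote the space of sections of $L(H,\chi)$ such that $\theta(-v)=\varepsilon\,\theta(v)$. A half-period $\lambda/2$ is called even if $\varepsilon\chi(\lambda)=1$, and odd otherwise.}\medskip

The next two statements are classical (cf. \cite{B-L}, 4.6 \& 4.7). We include their short proofs.

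\head{Lemma 3.3.}
\textit{Near an even (respectively: odd) half-period $\lambda/2$, there is a trivialization of $L(H,\chi)$ in which all elements of $W_{\chi,\varepsilon}$ are even (respectively: odd) functions of $w=v-\lambda/2$.}

\head{Proof.}
Put $\phi(w):=\theta(\lambda/2+w)\exp\big(-\frac{\pi}{2}H(w,\lambda)\big)$. The functional equation at $v=w-\lambda/2$ reads
\[
\theta(\lambda/2+w)=\chi(\lambda)\,e^{\pi H(w,\lambda)}\,\theta(w-\lambda/2)=\varepsilon\chi(\lambda)\,e^{\pi H(w,\lambda)}\,\theta(\lambda/2-w).
\]
In other words, $\phi(w)=\varepsilon\chi(\lambda)\,\phi(-w)$. $\blacksquare$

\head{Proposition 3.4.}
\textit{Let $\omega$ denote the number of odd half-periods of a parity datum $(\chi,\varepsilon)$. Then:}
\begin{enumerate}
\item \textit{as the datum varies, $\omega$ takes exactly the values $6,10$ if $d$ is odd, and $4,8,12$ if $d$ is even;}
\item \textit{$\dim W_{\chi,\varepsilon}=2+\frac14(2d-\omega)$.}
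\end{enumerate}

\head{Proof.}
(1) - We must count the points of $\mathbb{F}_2^4$ where $a_1b_1+da_2b_2+l$ equals $1$, for an arbitrary affine function $l$. If $d$ is odd, a translation reduces $l$ to a constant, and we find $6$ or $10$ points according to its value. Let $d$ be even. If $l$ depends on $(a_2,b_2)$ we find $8$ points. Otherwise a translation reduces $l$ to a constant, and we find $4$ or $12$.

(2) - The involution $\theta(v)\mapsto\varepsilon\,\theta(-v)$ comes from a lift of $[-1]$ to $L(H,\chi)$. By \textbf{3.3.}, this lift acts by $\varepsilon\chi(\lambda)$ on the fiber over $\lambda/2$. The holomorphic Lefschetz formula (\cite{A-B}) expresses its trace on the space of sections as the sum of these sixteen signs, each divided by $\det\big(\mathrm{id}_V-(-\mathrm{id}_V)\big)=4$. The trace is thus $\frac14(16-2\omega)$, and the invariant subspace has dimension $\frac12\big(d+4-\frac{\omega}{2}\big)$. $\blacksquare$

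\head{Proposition 3.5.}
\textit{Let $C\subset A$ be a reduced irreducible curve, of multiplicity $\mu$ at the origin. If $C^2-\mu^2<\mu$, then $C$ is symmetric, i.e.: $[-1](C)=C$.}

\head{Proof.}
Blow up the origin, and let $E$ be the exceptional curve and $C'$ the strict transform of $C$. The involution $[-1]$ lifts to an involution $\tau$, fixing each point of $E$ and acting trivially on numerical classes. Hence
\[
C'\cdot\tau(C')=C^2-\mu^2\qquad\text{and}\qquad C'\cdot E=\mu .
\]
Assume $\tau(C')\neq C'$. At any point of $C'\cap E$, choose local coordinates such that $E=\{x=0\}$ and $\tau(x,y)=(-x,y)$, and let $h(x,y)$ be an equation of $C'$. Both $h(x,y)$ and $h(-x,y)$ belong to the ideal $(x,h)$. The local intersection number of $C'$ with $\tau(C')$ is therefore at least that of $C'$ with $E$. Summing over $C'\cap E$, we get $C^2-\mu^2\geq\mu$, a contradiction. $\blacksquare$

\head{Corollary 3.6.}
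\textit{Consider a pencil of class $L$ and type $\gamma$, such that $2d-\gamma_1^2<\gamma_1$. Then, up to a translation, its members are symmetric, and $\omega(\gamma)\geq4$.}

\head{Proof.}
Translate a base point of multiplicity $\gamma_1$ to the origin. By \textbf{3.5.}, the general member $C$ is symmetric, hence so is every member. It follows that $C$ is defined by an element of $W_{\chi,\varepsilon}$, for some parity datum. By \textbf{3.3.} and \textbf{3.4.}(1), $C$ has odd multiplicity at four half-periods at least. Since $C$ is general, any half-period lying on $C$ is a base point, and the multiplicity of $C$ there is the corresponding entry of $\gamma$. $\blacksquare$

\section{Sums of squares}

\head{Definition 4.1.}
\textit{For any integer $N\geq0$, we let $\sigma(N)$ denote the least value of $\gamma^{(1)}$ over all vectors with $\gamma^{(2)}=N$, and we call optimal any vector attaining it. For $N\geq3$, we let $\sigma^*(N)$ denote the least value of $\gamma^{(1)}$ over the vectors with $\gamma^{(2)}=N$ and $\omega(\gamma)\geq3$.}

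\head{Lemma 4.2.}
\textit{For any integer $N\geq3$ there exist:}
\begin{enumerate}
\item \textit{a vector with $\gamma^{(2)}=N$, $\ \ell(\gamma)\leq7$, $\ 3\leq\omega(\gamma)\leq6$ and $\gamma^{(1)}\leq\sqrt{7N}$;}
\item \textit{a vector with $\gamma^{(2)}=N$, $\ \ell(\gamma)\leq8$, $\ \omega(\gamma)\geq3$ and $\gamma^{(1)}\leq\sqrt N+6N^{1/4}$.}
\end{enumerate}

\head{Proof.}
(1) - Write $N=(8k+3)+4u+t$, with $k\geq0$, $0\leq u\leq1$ and $0\leq t\leq3$. By Gauss's theorem, $8k+3$ is a sum of three odd squares. We add $u$ entries equal to $2$ and $t$ entries equal to $1$.

(2) - Put $k:=\lfloor\sqrt{N-3}\rfloor$ and $N':=N-k^2$. Then $3\leq N'\leq2k+3\leq4\sqrt N$. We apply (1) to $N'$ and add the entry $k$. The sum is at most $\sqrt N+\sqrt{28}\,N^{1/4}$. $\blacksquare$

\head{Lemma 4.3.}
\textit{Let $\gamma^{(2)}=N>0$, and let $x$ be a real number such that $\gamma_1\leq x\leq\sqrt N$. Then $\gamma^{(1)}\geq x+\sqrt{N-x^2}$.}

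\head{Proof.}
The function $f(y):=y+\sqrt{N-y^2}$ has maximum $\sqrt{2N}$, and decreases on $\big[\sqrt{N/2},\sqrt N\,\big]$. If $\gamma_1\geq\sqrt{N/2}$, we have $\gamma^{(1)}\geq f(\gamma_1)\geq f(x)$. Otherwise $\gamma^{(1)}\geq N/\gamma_1>\sqrt{2N}\geq f(x)$. $\blacksquare$

\head{Lemma 4.4.}
\textit{For any $N\geq0$:}
\begin{enumerate}
\item \textit{$\sigma(N)\leq2\sqrt N$;}
\item \textit{if $\gamma$ is optimal, with $\gamma^{(2)}=N$, then $N_j:=\sum_{i>j}\gamma_i^2$ satisfies $N_j\leq72^2N^{1/2^j}$ for all $j\geq0$.}
\end{enumerate}

\head{Proof.}
(1) - Subtracting at each step the largest possible square gives, for $N=1,\dots,15$, the sums
\[
1,\ 2,\ 3,\ 2,\ 3,\ 4,\ 5,\ 4,\ 3,\ 4,\ 5,\ 6,\ 5,\ 6,\ 7,
\]
all smaller than $2\sqrt N$. For $N\geq16$, put $k:=\lfloor\sqrt N\rfloor\geq4$ and $t:=N-k^2$, so that $t\leq2k\leq\frac{9}{16}k^2$. By induction, $\sigma(N)^2\leq(k+2\sqrt t\,)^2\leq4k^2+4t=4N$.

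(2) - We may assume $N>0$. With $k$ and $t$ defined as above, (1) gives $\sigma(N)\leq k+2\sqrt t\leq\sqrt N+2\sqrt2\,N^{1/4}$. Using (1) once more, we get
\[
\sigma(N)^2-N=\big(\sigma(N)-\sqrt N\big)\big(\sigma(N)+\sqrt N\big)\leq6\sqrt2\,N^{3/4}.
\]
On the other hand $\gamma_1\geq N/\sigma(N)\geq\frac12\sqrt N$, and $\sigma(N)\geq\gamma_1+\sqrt{N_1}$. Hence
\[
\sigma(N)^2-N\geq2\gamma_1\sqrt{N_1}\geq\sqrt{NN_1}\,,
\]
and $N_1\leq72\sqrt N$. An optimal vector remains optimal when some entries are removed. So $N_{j+1}\leq72\sqrt{N_j}$ for all $j$, and the claim follows by induction. $\blacksquare$

\section{Numerical restrictions on the pencils}

\head{5.1.}
We assume in this section that $A$ has Picard number one. The class of any pencil is then $aL$, for some integer $a\geq1$, and its type satisfies $\gamma^{(2)}=2da^2$. Recall that $2d=m^2+r$ (\textbf{1.2.}). We will consider the following condition on $d$:
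\[
r<m\qquad\text{and}\qquad\big(\sigma^*(r)+1\big)^2<2m+r-1 .\tag{$*$}
\]
By \textbf{4.2.}(2), $\sigma^*(r)\leq\sqrt r+6r^{1/4}$. The second inequality of $(*)$ thus follows from the first one as soon as $d$ is large enough.

Condition $(*)$ also holds whenever $m\geq\sigma^*(r)^2$. Indeed, we then have $r<\sigma^*(r)^2\leq m$, and $(\sigma^*(r)+1)^2\leq m+2\sqrt m+1<2m+2$.

\head{Lemma 5.2.}
\textit{Let $0\leq x\leq\sqrt{2d}$. Any pencil of genus $g$ and type $\gamma$ such that $2g-2<x+\sqrt{2d-x^2}$ has class $L$, and satisfies $\gamma_1>x$.}

\head{Proof.}
If its class is $aL$, then $a\sqrt{2d}\leq\gamma^{(1)}=2g-2<\sqrt{4d}$, so $a=1$. We then apply \textbf{4.3.} with $N=2d$. $\blacksquare$

\head{Theorem 5.3.}
\textit{Let $A$ have Picard number one, with $d\geq4$. The genus $g$ of any pencil on $A$ satisfies:}
\begin{enumerate}
\item $2g-2\geq\sigma(2d)$;
\item $2g-2\geq m+\sqrt r$;
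\item \textit{$2g-2\geq m+\sigma^*(r)$, if $(*)$ holds. In case of equality, the pencil has class $L$ and, up to a translation, its members are symmetric.}
\end{enumerate}

\head{Proof.}
(1) - If the class is $L$, this follows from \textbf{2.3.} Otherwise $2g-2\geq2\sqrt{2d}\geq\sigma(2d)$, by \textbf{4.4.}(1).

(2) - Assume $2g-2<m+\sqrt r$. By \textbf{5.2.} with $x=m$, the class is $L$ and $\gamma_1\geq m+1\geq3$. Since $(m+1)^2>2d-3$, we have $2d-\gamma_1^2\leq2$. Hence $\gamma$ has at most three entries. But $2d-\gamma_1^2<\gamma_1$, so it has at least four by \textbf{3.6.}, a contradiction.

(3) - Assume $2g-2\leq m+\sigma^*(r)$. By $(*)$,
\[
2g-2<m-1+\sqrt{2m+r-1}=(m-1)+\sqrt{2d-(m-1)^2}\,.
\]
By \textbf{5.2.} with $x=m-1$, the class is $L$ and $\gamma_1\geq m$. Moreover $r<m$ implies $(m+1)^2>2d$. So $\gamma_1=m$ and $2d-\gamma_1^2=r<\gamma_1$. By \textbf{3.6.}, the members are symmetric up to a translation, and at least three of the entries $\gamma_2,\gamma_3,\dots$ are odd. The squares of these entries add up to $r$, whence $2g-2\geq m+\sigma^*(r)$. $\blacksquare$

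\section{On bielliptic pencils of small genus}

\head{6.1.}
Let $A$ be again an arbitrary abelian surface. We let $e:\widehat A\to A$ denote its blow-up at the sixteen half-periods $p_1,\dots,p_{16}$, with exceptional curves $E_1,\dots,E_{16}$. The involution $[-1]$ lifts to $\widehat A$, with fixed locus $\bigcup E_i$, and the quotient is the Kummer surface of $A$. The pencils below are inverse images of genus one fibrations of the latter. Recall that a curve is \textit{bielliptic} if it is a double cover of a curve of genus one.

\head{Theorem 6.2.}
\textit{Let $\gamma$ be any vector such that}
\[
\gamma^{(2)}=2d,\qquad\ell(\gamma)\leq16,\qquad3\leq\omega(\gamma)\leq13 .
\]
\textit{Then $A$ carries a pencil of class $L$, type $\gamma$ and genus $1+\frac12\gamma^{(1)}$. Its base points are half-periods, and the normalization of its general member is bielliptic.}

\head{Proof.}
Since $\omega:=\omega(\gamma)$ is congruent to $2d$ modulo $4$, it is one of the values listed in \textbf{3.4.}(1). Choose a parity datum $(\chi,\varepsilon)$ having $\omega$ odd half-periods. Complete $\gamma$ with zeros up to length $16$, and number the half-periods so that $p_i$ has the parity of $\gamma_i$.

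By \textbf{3.3.}, the Taylor expansion at $p_i$ of an element of $W_{\chi,\varepsilon}$ only contains monomials whose degree has the parity of $\gamma_i$. Vanishing at $p_i$ to order at least $\gamma_i$ thus amounts to
\[
1+3+\dots+(\gamma_i-1)=\frac{\gamma_i^2}{4}\qquad\text{or}\qquad2+4+\dots+(\gamma_i-1)=\frac{\gamma_i^2-1}{4}
\]
linear conditions, according to whether $\gamma_i$ is even or odd. Their total number is $\frac14(2d-\omega)$. By \textbf{3.4.}(2), they are satisfied by a two-dimensional subspace of $W_{\chi,\varepsilon}$. The corresponding linear system has no fixed component, by \textbf{2.4.}

Let $\mu_i\geq\gamma_i$ be the multiplicity of its general member at $p_i$. Intersecting two general members, we get
\[
2d\geq\sum\mu_i^2\geq\sum\gamma_i^2=2d .
\]
Hence $\mu_i=\gamma_i$ for all $i$, and the strict transforms of the two members are disjoint. The system therefore defines a morphism $\widehat A\to\mathbb{P}^1$, whose general fiber $F\equiv e^*L-\sum\gamma_iE_i$ is smooth.

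By Stein factorization, the connected components of $F$ are numerically equivalent to one another. If there are $k$ of them, $L\equiv e_*F$ is divisible by $k$. Since $L$ is primitive, $F$ is irreducible. We have obtained a pencil of type $\gamma$, and its genus $g$ satisfies $2g-2=\gamma^{(1)}$ by \textbf{2.3.}

At last, $F$ is invariant under the involution. Being a general fiber, it meets $\bigcup E_i$ transversally, at $\gamma^{(1)}=2g-2$ points. By the Riemann--Hurwitz formula, its quotient has genus one. $\blacksquare$

\head{Theorem 6.3. (arbitrary abelian surfaces)}
\textit{Let $A$ be any complex abelian surface, and let $2d\geq4$ be the least self-intersection of an ample class on $A$. Then}
\[
1+\sqrt{d/2}\;\leq\;\Kon(A)\;\leq\;1+\sqrt{d/2}+3\,d^{1/4}.
\]

\head{Proof.}
The lower bound is \textbf{2.3.} For the upper one, apply \textbf{4.2.}(1) to $r$ and add the entry $m$. We obtain a vector $\gamma$ satisfying the hypotheses of \textbf{6.2.}, with $\gamma^{(1)}\leq m+\sqrt{7r}$. Now $m\leq\sqrt{2d}$ and $r\leq2\sqrt{2d}+3\leq\frac72\sqrt{2d}$. Hence $7r\leq36\sqrt d$, and $\gamma^{(1)}\leq\sqrt{2d}+6\,d^{1/4}$. $\blacksquare$

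\head{Theorem 6.4. (the second term)}
\textit{If $A$ has Picard number one and $d\geq4$, then}
\[
m+\sqrt r\;\leq\;2\Kon(A)-2\;\leq\;m+\sqrt r+6\,r^{1/4}.
\]

\head{Proof.}
The lower bound is \textbf{5.3.}(2). For the upper one, apply \textbf{4.2.}(2) to $r$ and add the entry $m$. The resulting vector has at most nine entries, at least three of them odd, so that \textbf{6.2.} applies. $\blacksquare$

\head{Corollary 6.5.}
\textit{For each $d$, let $A_d$ be any $(1,d)$-polarized abelian surface of Picard number one. The limit points of the sequence}
\[
d^{-1/4}\Big(\Kon(A_d)-\sqrt{d/2}\,\Big)
\]
\textit{are exactly the points of the interval $[0,2^{-1/4}]$.}

\head{Proof.}
We have $m=\sqrt{2d}+O(1)$. By \textbf{6.4.}, the sequence is equal to $2^{-1/4}\sqrt{r/(2m)}+o(1)$. For fixed $m$, the remainder $r$ takes all values in $[3,2m+3]$ having the parity of $m$. $\blacksquare$

\head{Theorem 6.6. (almost all degrees)}
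\textit{For all integers $d\leq X$ but $O(X^{127/128})$ of them, any $(1,d)$-polarized abelian surface $A$ of Picard number one satisfies}
\[
\sigma(2d)\;\leq\;2\Kon(A)-2\;\leq\;\sigma(2d)+200\,(2d)^{1/256}.
\]

\head{Proof.}
The lower bound is \textbf{5.3.}(1). Let $\gamma$ be an optimal vector with $\gamma^{(2)}=2d$, and define $N_j$ as in \textbf{4.4.}

If $N_7\geq3$, we keep the first seven entries of $\gamma$ and replace the others by the vector which \textbf{4.2.}(1) attaches to $N_7$. The new vector has at most $14$ entries, and between $3$ and $13$ odd ones. By \textbf{4.4.}(2), its sum is at most
\[
\sigma(2d)+\sqrt{7N_7}\;\leq\;\sigma(2d)+72\sqrt7\,(2d)^{1/256},
\]
and we conclude by \textbf{6.2.}

It remains to count the integers $d\leq X$ for which $N_7\leq2$. Such a $d$ is determined by $(\gamma_1,\dots,\gamma_7,N_7)$, and $\gamma_i\leq\sqrt{N_{i-1}}\leq72\,(2X)^{1/2^i}$. Since $\sum_{i=1}^{7}2^{-i}=\frac{127}{128}$, there are $O(X^{127/128})$ possibilities. $\blacksquare$

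\head{Theorem 6.7. (exact values)}
\textit{Let $A$ have Picard number one, and assume that $d$ satisfies condition $(*)$ of} \textbf{5.1.} \textit{Then}
\[
m+\sigma^*(r)\;\leq\;2\Kon(A)-2\;\leq\;m+\sigma^*(r)+144\,r^{1/64}.
\]
\textit{If moreover $\sigma^*(r)$ is attained by a vector with at most $12$ entries, then}
\[
\Kon(A)=1+\tfrac12\big(m+\sigma^*(r)\big),
\]
\textit{and any pencil of minimal genus has class $L$ and, up to a translation, symmetric members.}

\head{Proof.}
Condition $(*)$ forces $m\geq4$, hence $d\geq4$, and the lower bound is \textbf{5.3.}(3). Let $\delta$ be a vector attaining $\sigma^*(r)$. If $\ell(\delta)\leq12$, we add the entry $m$ and apply \textbf{6.2.} This gives the equality, and the last assertion follows from \textbf{5.3.}(3).

In general, set aside three odd entries of $\delta$. The remaining ones form an optimal vector, for otherwise we could lower $\delta^{(1)}$. Keep its five largest entries. By \textbf{4.4.}(2), the squares of the others add up to an integer $N'\leq72^2r^{1/32}$. By Lagrange's theorem we can replace them by at most four entries, whose sum is at most $2\sqrt{N'}\leq144\,r^{1/64}$. Together with $m$ and the three odd entries, we get a vector of length at most $13$, to which \textbf{6.2.} applies. $\blacksquare$

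\head{Corollary 6.8.}
\textit{Let $A$ have Picard number one, with $2d=m^2+r$, $\ 3\leq r\leq12$ and $m\geq64$. Then $\Kon(A)=1+\frac12\big(m+\sigma^*(r)\big)$, where:}
\[
\begin{array}{c|cccccccccc}
r&3&4&5&6&7&8&9&10&11&12\\ \hline
\sigma^*(r)&3&4&5&6&5&6&7&8&5&6
\end{array}
\]

\head{Proof.}
The number of odd entries must be at least $3$ and congruent to $r$ modulo $4$. The minimum is then attained by $(1,\dots,1)$ for $3\leq r\leq6$, by $(2,1,\dots,1)$ for $7\leq r\leq10$, and by $(3,1,\dots,1)$ for $r=11,12$. These vectors have at most seven entries, and $m\geq\sigma^*(r)^2$. So $(*)$ holds (\textbf{5.1.}) and \textbf{6.7.} applies. $\blacksquare$

\head{Remark 6.9.}
The equations of \textbf{2.3.} alone do not determine the second term. For $d=2k^2$ they allow the type $(2k)$, of genus $k+1$. However, in this case $m=2k-1$ and $r=4k-1$, so that \textbf{6.4.} gives
\[
\Kon(A_{2k^2})=k+\sqrt k+O(k^{1/4}).
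\]
For $d=2k^2+2$ we have instead $m=2k$ and $r=4$, and \textbf{6.8.} gives $\Kon(A_{2k^2+2})=k+3$ for all $k\geq32$. In particular $\Kon(A_d)$ is not a monotone function of $d$, and an exceptional set of degrees cannot be avoided in \textbf{6.6.}

\begin{thebibliography}{99}

\bibitem{A-B} Atiyah M.F. \& Bott R., \textit{A Lefschetz fixed point formula for elliptic complexes: II. Applications}, Ann. of Math. \textbf{88} (1968), pp.451-491.

\bibitem{Bar} Barth W., \textit{Abelian surfaces with $(1,2)$-polarization}, in Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10} (1987), pp.41-84.

\bibitem{B-S} Bauer Th., \textit{Seshadri constants and periods of polarized abelian varieties}, with an appendix by Th. Bauer \& T. Szemberg, Math. Ann. \textbf{312} (1998), pp.607-623.

\bibitem{Ba} Bauer Th., \textit{Seshadri constants on algebraic surfaces}, Math. Ann. \textbf{313} (1999), pp.547-583.

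\bibitem{B-L} Birkenhake C. \& Lange H., \textit{Complex Abelian Varieties}, 2nd ed., Grundlehren Math. Wiss. \textbf{302}, Springer-Verlag (2004).

\bibitem{Ch} Chen N., \textit{Degree of irrationality of very general abelian surfaces}, Algebra Number Theory \textbf{13} (2019), pp.2191-2198.

\bibitem{Ci} Ciliberto C., \textit{Remarks on the minimal genus of curves linearly moving on a surface}, arXiv:2303.05415 (2023).

\bibitem{E-L} Ein L. \& Lazarsfeld R., \textit{The Konno invariant of some algebraic varieties}, Eur. J. Math. \textbf{6} (2020), pp.420-429; arXiv:1808.04331.

\bibitem{H-M-M} Honigs K., McDonald G. \& McDonald P.M., \textit{An approach to curves in abelian surfaces using Fourier--Mukai and quadratic forms}, arXiv:2608.23779 (2026).

\bibitem{Ko} Konno K., \textit{Minimal pencils on smooth surfaces in $\mathbb{P}^3$}, Osaka J. Math. \textbf{45} (2008), pp.789-805.

\bibitem{Tr} Treibich A., \textit{Non-linear evolution equations and hyperelliptic covers of elliptic curves}, arXiv preprint (2010).

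\bibitem{T-V} Treibich A. \& Verdier J.-L., \textit{Solitons elliptiques}, in The Grothendieck Festschrift, Progress in Math. \textbf{88}, Birkh\"auser (1990), pp.437-479.

\end{thebibliography}
\end{document}
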